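\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\upl}{\upharpoonleft}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\dom}{{\rm dom}}
\newcommand{\val}{{\mathbf{val}}}
\newcommand{\nor}{{\mathbf{nor}}}
\newcommand{\up}{{\rm up}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\PC}{{\rm PC}_\infty}
\newcommand{\PCt}{{\rm PC}_\infty^{\tt tt}}
\newcommand{\Sigt}{{\Sigma^{\tt tt}}}
\newcommand{\Sigseq}{{\Sigma^{\rm seq}}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\post}{{{\rm pos}^{\tt tt}}}
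\newcommand{\base}{{\rm base}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bfun}{{\mathbf f}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ttl}{{\tt l}}
\newcommand{\ttt}{{\tt t}}

\begin{document}

\title{Partition theorems from creatures and recurrent colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the partition theorems of Ros{\l}anowski and Shelah
for loose and for tight creating pairs. It uses no ultrafilters, no
idempotents and no Zorn's Lemma. Both theorems are read off from a recurrent
coloring, which is found by going twice through the basic open sets of a
countable product of finite sets. The variants for very weak bigness and for
limsup candidates follow in the same way, and in the tight case the
multiadditivity hypothesis turns out to be unnecessary.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
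\setcounter{section}{-1}

\section{Introduction}
Many infinite partition theorems upgrade a pigeonhole principle. Knowing that
every coloring is constant on some finite configuration, one finds an
infinite sequence of configurations whose combinations all have the same
color. The theorems of Hindman \cite{Hi74} and of Carlson and Simpson
\cite[Theorem 6.3]{CS84} are of this kind. Ros{\l}anowski and Shelah
\cite{RS13} proved general results in which the configurations are the sets
of values of {\em creatures}, the building blocks of the forcing notions of
\cite{RS99}. Their main conclusions are \cite[2.10]{RS13}, for loose FFCC
pairs, and \cite[3.8]{RS13}, for tight ones. Two further variants are
\cite[4.7, 5.13]{RS13}.

The proofs in \cite{RS13} use the Galvin--Glazer method. An operation is
defined on ultrafilters in the loose case, and another on sequences of
ultrafilters in the tight case. Each is shown to be associative and
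continuous on one side. For each theorem a closed subsemigroup is
constructed, the Ellis--Numakura Lemma supplies an idempotent in it, and a
candidate is extracted from the idempotent. We know of no other proof of the
general results. Dobrinen \cite{Do16} recovered partition theorems of
\cite{RS13} for particular creating pairs by means of topological Ramsey
spaces. The combinatorial proofs of Hindman's Theorem by Baumgartner
\cite{Ba74} and Towsner \cite{To12} pass repeatedly to subsequences, so they
do not apply directly when bigness is assumed for just one candidate.

The present paper dispenses with this apparatus. Given a coloring $c$, we
find a second coloring $y$ such that for finitely many given functions $g$
there is always a creature $s$ following them, of norm as large as we wish,
with
\[c(g\cup f)=y(g\cup f)=y(g)\qquad\mbox{for all }f\in\val[s].\]
If such creatures are picked one after another, then all the resulting
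functions have the color $y(\emptyset)$. The construction of $y$ consists of
Lemma \ref{basic} and Theorem \ref{main}, and it is done once for all four
results. The only fact quoted in it is that a countable product of finite
sets is compact.

The ideas behind the argument come from topological dynamics. Theorem
\ref{main} is an analogue of the theorem of Auslander \cite{Au60} and Ellis
\cite{El60} that every point is proximal to a uniformly recurrent one. Our
use of it follows the dynamical proof of Hindman's Theorem due to Furstenberg
and Weiss \cite{FW78} (see also Blass \cite{Bl93}). The device of moving one
point while a family of jointly recurrent points is kept in place is adapted
from Auslander's argument with maximal almost periodic sets \cite[Chapter
5]{Au88}, and finding a minimal set by running through a countable base is
classical. What we add is a notion of limit suited to creatures, and the use
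of the countable base in place of the maximal set as well. The proofs of the
Auslander--Ellis theorem in Blass, Hirst and Simpson \cite{BHS87} and in
Dong, Shao and Ye \cite{DSY12} also avoid idempotents, but they go through
Hindman's Theorem, which is not assumed here.

The first section recalls the terminology, and the second contains the main
argument. The loose and the tight theorems are deduced in the third and the
fourth sections (\ref{loose} and \ref{tight}). The latter is slightly
stronger than the original, since \cite[3.8(b)]{RS13} assumes in addition
\ttt--multiadditivity. The last section treats the two variants. The
statements of \cite{RS13} about ultrafilters are neither used nor reproved.
\medskip

\noindent{\bf Notation}:\quad Natural numbers are identified with the sets of
their predecessors, and $[n,m)=\{i<\omega:n\le i<m\}$.

$\bullet$ For a sequence $\bar t=\langle t_i:i<\omega\rangle$ we put $\bar
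t\upl n=\langle t_{n+i}:i<\omega\rangle$, and $\bar t\rest u$ is the
subsequence with indices in $u$.

$\bullet$ If $F$ and $G$ are sets of functions living on disjoint intervals,
then $FG=\{f\cup g:f\in F,\ g\in G\}$. Longer products are understood
similarly.

$\bullet$ Items of \cite{RS13} are numbered as in the preprint of January
2011. In the journal the section numbers are larger by one.

\section{Creatures and candidates}
All notions in this section are taken from \cite[Section 1]{RS13}. We leave
out the parts of the definitions that play no role below, and keep the labels
of the remaining clauses.

\begin{context}
Finite non-empty sets $\bH(i)$, $i<\omega$, are fixed. By $\cF_\bH$ we denote
the set of non-empty finite partial functions $f$ on $\omega$ with
$f(i)\in\bH(i)$ for $i\in\dom(f)$.
\end{context}

\begin{definition}
\label{pair}
A {\em creature\/} $t$ carries a real number $\nor[t]\ge 0$, a non-empty
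interval $[m^t_\dn,m^t_\up)$, and a finite non-empty set
$\val[t]\subseteq\cF_\bH$ of functions with domains inside this interval. A
sequence of creatures $t_i$ is {\em increasing\/} if $m^{t_i}_\up\le
m^{t_{i+1}}_\dn$ for all $i$, and {\em tight\/} if equality always holds.

An {\em FFCC pair\/} $(K,\Sigma)$ consists of a countable set $K$ of
creatures and a function $\Sigma$ assigning non-empty subsets of $K$ to some
finite increasing sequences from $K$. (Elsewhere $\Sigma$ is read as
$\emptyset$.) It satisfies:
\begin{enumerate}
\item[(d)] each $t\in\Sigma(t_0,\ldots,t_n)$ has the interval
  $[m^{t_0}_\dn,m^{t_n}_\up)$;
\item[(e)] $t\in\Sigma(t)$;
\item[(f)] for $t\in\Sigma(t_0,\ldots,t_n)$, each member of $\val[t]$ has the
  form $\bigcup_{i\in u}f_i$, where $\emptyset\ne u\subseteq n+1$ and
  $f_i\in\val[t_i]$;
\item[(g)] if $s_i\in\Sigma(\bar t_i)$ for $i\le n$ and $\bar t=\bar
  t_0\conc\ldots\conc\bar t_n\in\dom(\Sigma)$, then
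  $\Sigma(s_0,\ldots,s_n)\subseteq\Sigma(\bar t)$.
\end{enumerate}
The pair is {\em loose\/} if $\dom(\Sigma)$ consists of all non-empty finite
increasing sequences from $K$. It is {\em tight\/} if $\dom(\Sigma)$ consists
of the tight ones, in (f) we always have $u=n+1$, and
\begin{enumerate}
\item[(h)] for $(s_0,s_1)\in\dom(\Sigma)$, each member of
  $\val[s_0]\val[s_1]$ lies in $\val[s]$ for some $s\in\Sigma(s_0,s_1)$.
\end{enumerate}
\end{definition}

\begin{definition}
A {\em pure candidate\/} is an infinite increasing sequence from $K$ whose
norms tend to infinity. The pure candidates form the set $\PC(K,\Sigma)$, and
the tight ones form $\PCt(K,\Sigma)$. For infinite increasing sequences,
$\bar t\le\bar s$ means that $s_n\in\Sigma(\bar t\rest u_n)$ for some finite
non-empty sets $u_n$ with $\max(u_n)<\min(u_{n+1})$ (for $n<\omega$). We put
\begin{align*}
\Sigma'(\bar t)&=\bigcup\{\Sigma(\bar t\rest u):u\subseteq\omega\mbox{
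finite}\}, & \pos(\bar t)&=\bigcup\{\val[s]:s\in\Sigma'(\bar t)\},\\
\Sigt(\bar t)&=\bigcup\{\Sigma(t_0,\ldots,t_n):n<\omega\}, &
\post(\bar t)&=\bigcup\{\val[s]:s\in\Sigt(\bar t)\}.
\end{align*}
\end{definition}

\begin{definition}
\label{hyp}
Let $(K,\Sigma)$ be an FFCC pair and $\bar t\in\PC(K,\Sigma)$. The pair may
have the following properties {\em for $\bar t$}.
\begin{enumerate}
\item {\em Weak \ttl--bigness}: for every $N$ and every finite partition of
  $\pos(\bar t)$, some piece includes $\val[s]$ for an $s\in\Sigma'(\bar t)$
  with $\nor[s],m^s_\dn\ge N$.
\item {\em Weak \ttl--additivity}: there is an increasing
  $\bfun:\omega\to\omega$ such that if $N<\omega$,
  $s_0,s_1\in\Sigma'(\bar t)$ and
\[\nor[s_0],m^{s_0}_\dn\ge\bfun(N),\qquad\nor[s_1]\ge\bfun(m^{s_0}_\up),
  \qquad m^{s_1}_\dn>\bfun(m^{s_0}_\up),\]
  then $\val[s]\subseteq\val[s_0]\val[s_1]$ for some $s\in\Sigma'(\bar t)$
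  with $\nor[s],m^s_\dn\ge N$.
\item {\em Weak \ttt--bigness}: for all $n,N$ and every finite partition of
  $\post(\bar t\upl n)$, some piece includes $\val[s]$ for an
  $s\in\Sigt(\bar t\upl n)$ with $\nor[s]\ge N$.
\item {\em Weak \ttt--additivity}: there is an increasing
  $\bfun:\omega\to\omega$ such that if $N<\omega$, $n\le k<\ell$,
  $s_0\in\Sigma(t_n,\ldots,t_k)$, $s_1\in\Sigma(t_{k+1},\ldots,t_\ell)$ and
\[\nor[s_0]\ge\bfun(n+N),\qquad\nor[s_1]\ge\bfun(k+N),\]
  then $\val[s]\subseteq\val[s_0]\val[s_1]$ for some
  $s\in\Sigma(t_n,\ldots,t_\ell)$ with $\nor[s]\ge N$.
\end{enumerate}
\end{definition}

\begin{observation}
\label{product}
Let $(K,\Sigma)$ be a tight FFCC pair, $\bar t$ a tight sequence from $K$,
and $n<m$. Then the set
$\pos(\bar t\rest[n,m)):=\bigcup\{\val[s]:s\in\Sigma(\bar t\rest[n,m))\}$
equals $\val[t_n]\cdots\val[t_{m-1}]$.
\end{observation}

\begin{proof}
The inclusion $\subseteq$ is (f). The other one goes by induction on $m$,
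starting from (e). If $s\in\Sigma(\bar t\rest[n,m))$, then by (h) each member
of $\val[s]\val[t_m]$ is a value of some $s'\in\Sigma(s,t_m)$, and
$s'\in\Sigma(\bar t\rest[n,m+1))$ by (e) and (g).
\end{proof}

\section{Recurrent colorings}
To cover all cases at once we speak of words, each of which has a beginning
and an end. For the loose theorem one place is enough, so at first reading
$S$ may be taken to be a monoid, with $S_v=S$.

\begin{context}
\label{words}
$S$ is a countable category. We call its arrows {\em words\/} and its objects
{\em places}. Thus the product $gf$ is defined when $g$ ends at the place
where $f$ begins, it runs from the beginning of $g$ to the end of $f$, it is
associative, and each place $v$ has a neutral word $e_v$. Let $S_v$ be the
set of words beginning at $v$. A {\em coloring\/} is a function on $S$ with
finitely many values on each $S_v$. A {\em test\/} is a finite non-empty set
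of words with a common end. Sets of words are multiplied elementwise.

Let $I$ be a non-empty directed set (it will be $\omega$ except in
\ref{limsup}). For each place $v$ and $N\in I$ we are given a family
$\cB_v(N)$ of tests included in $S_v$, called {\em blocks}. These families
decrease as $N$ grows, and we assume:
\begin{enumerate}
\item[(B)] for all $v,N$, every coloring is constant on some member of
  $\cB_v(N)$;
\item[(A)] for all $v,N$ there is $N'$ with the following property: if
  $F\in\cB_v(N')$ ends at $w$, then for some $N''$ and all $G\in\cB_w(N'')$
  the set $FG$ includes a member of $\cB_v(N)$.
\end{enumerate}
\end{context}

\begin{definition}
\begin{enumerate}
\item A set $A\subseteq S_v$ is {\em large\/} if for every $N$, every
  coloring is constant on some member of $\cB_v(N)$ included in $A$.
\item For colorings $x,y$ and a test $W$ ending at $v$ let
\[R_W(x,y)=\{f\in S_v:x(gf)=y(g)\mbox{ for all }g\in W\}.\]
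  We write $x\to y$ if $R_W(x,y)$ is large for every test $W$. A coloring $a$
  is {\em recurrent\/} if $a\to a$.
\item $X(x)$ is the set of colorings $y$ such that $y[S_v]\subseteq x[S_v]$
  for all $v$. It is a countable product of finite discrete sets, hence a
  compact space with a countable base.
\end{enumerate}
\end{definition}

By (B) each $S_v$ is large, so constant colorings are recurrent. Large sets
are non-empty, so $x\to y$ implies $y\in X(x)$. We regard a pair $(a,x)$ of
colorings as the coloring $g\mapsto(a(g),x(g))$. Then
\[R_W\big((a,x),(b,y)\big)=R_W(a,b)\cap R_W(x,y).\]
Since supersets of large sets are large, an arrow between tuples remains true
when corresponding coordinates are deleted on both sides.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item In any finite partition of a large set, some piece is large.
\item If $a\to b$ and $x$ is a coloring, then $\{y:(a,x)\to(b,y)\}$ is a
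  non-empty closed subset of $X(x)$.
\item If $x\to y$ and $y\to z$, then $x\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Suppose that for each piece $A_j$ of $A\subseteq S_v$, some $N_j$
and some coloring $d_j$ show that $A_j$ is not large. Take $N$ above all
$N_j$, give each $f\in A_j$ the color $(j,d_j(f))$, and give one more color
to all other words. Then $A$ includes no monochromatic member of $\cB_v(N)$.
\medskip

\noindent (2)\quad The set in question is the intersection, over all tests
$W$, of the sets
\[C_W=\{y\in X(x):R_W(a,b)\cap R_W(x,y)\mbox{ is large}\}.\]
Membership in $C_W$ depends only on $y\rest W$, so $C_W$ is closed. Divide
the words $f\in R_W(a,b)$ according to the pattern $\langle x(gf):g\in
W\rangle$. By (1) one of these finitely many patterns occurs on a large set,
so $C_W\ne\emptyset$. If $W,W'$ have the same end, then $C_{W\cup
W'}\subseteq C_W\cap C_{W'}$. Tests with different ends are disjoint, so they
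constrain different coordinates of $y$. Hence any finitely many $C_W$ have a
common point, and compactness applies.
\medskip

\noindent (3)\quad Fix a test $W$ ending at $v$, a coloring $d$ and $N\in I$.
By (2) there is $d'$ with $(x,d)\to(y,d')$. Let $N'$ be given by (A), and
choose $F\in\cB_v(N')$ such that $F\subseteq R_W(y,z)$ and $d'$ is constant
on $F$. Let $w$ be the end of $F$ and let $N''$ be given by (A). The set
$WF\cup F$ is a test ending at $w$, so some $G\in\cB_w(N'')$ is included in
$R_{WF\cup F}\big((x,d),(y,d')\big)$. For $g\in W$, $f\in F$ and $h\in G$ we
get
\[x(gfh)=y(gf)=z(g)\qquad\mbox{and}\qquad d(fh)=d'(f).\]
Thus $FG\subseteq R_W(x,z)$ and $d$ is constant on $FG$, which includes a
member of $\cB_v(N)$. So $R_W(x,z)$ is large.
\end{proof}

\begin{theorem}
\label{main}
For every coloring $c$ there is a coloring $y$ such that $(y,c)\to(y,y)$. In
particular, for every test $W$ ending at $v$ and every $N\in I$ there is
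$F\in\cB_v(N)$ with
\begin{equation}
\label{key}
c(gf)=y(gf)=y(g)\qquad\mbox{for all }g\in W,\ f\in F.
\end{equation}
\end{theorem}

\begin{proof}
Let $\langle U_i:i<\omega\rangle$ list a base of $X=X(c)$. For a recurrent
$a$ and $x\in X$ put
\[O_a(x)=\{z:(a,x)\to(a,z)\}.\]
By \ref{basic}(2) this is a non-empty closed subset of $X$.

First we choose recurrent colorings $a_i$, starting with a constant $a_0$.
\begin{enumerate}
\item[$(*)_i$] If some $b\in X$ is such that $(a_i,b)$ is recurrent and
  $O_{(a_i,b)}(c)\cap U_i=\emptyset$, let $a_{i+1}=(a_i,b)$ for one such $b$.
  Otherwise let $a_{i+1}=a_i$.
\end{enumerate}
For $x\in X$ the sets $O_{a_i}(x)$ decrease, so $O(x)=\bigcap_iO_{a_i}(x)$ is
closed and non-empty. By \ref{basic}(3), $z\in O(x)$ implies $O(z)\subseteq
O(x)$.

Next we choose $x_i\in X$, starting with $x_0=c$.
\begin{enumerate}
\item[$(**)_i$] If some $z\in O(x_i)$ is such that $O(z)\cap U_i=\emptyset$,
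  let $x_{i+1}$ be one such $z$. Otherwise let $x_{i+1}=x_i$.
\end{enumerate}
The sets $O(x_i)$ decrease, so we may pick $y\in\bigcap_iO(x_i)$.

For every $i$ we have $y\in O(x_{i+1})$ and $y\in O(c)\subseteq
O_{a_{i+1}}(c)$. Consequently, {\em whenever $y\in U_i$, there was no $b$ as
in $(*)_i$ and no $z$ as in $(**)_i$.} We apply this to $z=y$ and then to
$b=y$.

Since $y\in O(x_i)$ does not serve as $z$, the set $O(y)$ meets every $U_i$
containing $y$. This set is closed, so $y\in O(y)$. In other words, all the
pairs $(a_i,y)$ are recurrent, and hence so is $y$.

Since $y$ does not serve as $b$ either, every $U_i$ containing $y$ meets
$O_{(a_i,y)}(c)$, which is a subset of $O_y(c)$. The latter set is closed, so
$y\in O_y(c)$. This says that $(y,c)\to(y,y)$.
\end{proof}

\begin{remark}
If $S=(\omega,+)$ and $\cB(N)=\{\{n\}:n\ge N\}$, then ``large'' means
``infinite'', and $x\to y$ says that $y$ is an $\omega$--limit point of $x$
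under the shift. The first recursion above replaces Auslander's maximal set,
and the second replaces the choice of a minimal subsystem. The only form of
choice used is dependent choice.
\end{remark}

\section{Colorings of loose possibilities}
Here the weak bigness and the weak additivity are just the conditions (B) and
(A) for a monoid.

\begin{conclusion}
[Ros{\l}anowski and Shelah {\cite[2.10]{RS13}}]
\label{loose}
Let a loose FFCC pair $(K,\Sigma)$ have weak \ttl--bigness and weak
\ttl--additivity for $\bar t\in\PC(K,\Sigma)$. If $\pos(\bar
t)=\cF_0\cup\ldots\cup\cF_n$, then there are $\ell\le n$ and $\bar
s\in\PC(K,\Sigma)$ such that $\bar t\le\bar s$ and $\pos(\bar
s)\subseteq\cF_\ell$.
\end{conclusion}

\begin{proof}
Let $S=\cF_\bH\cup\{\emptyset\}$, with a single place and with
$gf=g\cup(f\rest(\omega\setminus\dom(g)))$. This is a monoid, in which
functions with disjoint domains are multiplied by taking their union. Put
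\[\cB(N)=\{\val[s]:s\in\Sigma'(\bar t),\ \nor[s]\ge N,\ m^s_\dn\ge N\}.\]
Then (B) holds by \ref{hyp}(1). Condition (A) holds by \ref{hyp}(2), with
$N'=\bfun(N)$ and, for $F=\val[s_0]$, with $N''=\bfun(m^{s_0}_\up)+1$. Let
$c(f)$ be the least $\ell$ with $f\in\cF_\ell$, or $n+1$ if there is none.
Take $y$ from \ref{main}.

Choose $s_i\in\Sigma'(\bar t)$ by induction. Writing $m_0=0$ and
$m_{i+1}=m^{s_i}_\up$, we demand that $\nor[s_i]\ge i$, that $m^{s_i}_\dn\ge
m_i$, and that $F=\val[s_i]$ satisfy \eqref{key} for $W=\{g\in
S:\dom(g)\subseteq m_i\}$. Then $\bar s\in\PC(K,\Sigma)$, and $\bar t\le\bar
s$ by \ref{pair}(d). By \ref{pair}(f), a member of $\pos(\bar s)$ has the
form $f_0\cdots f_k$ with $f_j\in\val[s_{i_j}]$ and $i_0<\ldots<i_k$. Now
\eqref{key} gives
\[c(f_0\cdots f_k)=y(f_0\cdots f_k)=y(f_0\cdots f_{k-1})=\ldots=
y(\emptyset).\]
The color $\ell=y(\emptyset)$ is at most $n$ because
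$\val[s_0]\subseteq\pos(\bar t)$. Hence $\pos(\bar s)\subseteq\cF_\ell$.
\end{proof}

\section{Colorings of tight possibilities}
In the tight case a function can be continued only from the point where it
stops, so we use one place for each index.

\begin{context}
\label{tcontext}
From now on $(K,\Sigma)$ is a tight FFCC pair, $\bar t$ is an infinite tight
sequence from $K$, and $d_n:\post(\bar t\upl n)\longrightarrow k_n$, where
$k_n<\omega$, are given for $n<\omega$.

The places are the natural numbers. The words from $n$ to $m>n$ are the
members of $\val[t_n]\cdots\val[t_{m-1}]$; note that such a function
determines $n$ and $m$. The only word from $n$ to $n$ is $e_n$, a copy of the
empty function. The product is union. By \ref{product} we have
$S_n=\post(\bar t\upl n)\cup\{e_n\}$.
\end{context}

\begin{corollary}
\label{good}
Suppose that families $\cB_n(N)$, with no $e_n$ in their members, are as in
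\ref{words} for these words. Then some blocks may be declared {\em good\/} so
that:
\begin{enumerate}
\item every $\cB_n(N)$ has a good member;
\item if $F_i$ is a good block from $n_i$ to $n_{i+1}$ (for $i<\omega$), then
  each $d_{n_i}$ is constant on $\bigcup_{j\ge i}F_i\cdots F_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $c$ extend all $d_n$, with $c(e_n)=0$, and take $y$ from \ref{main}. The
set $W_n$ of all words ending at $n$ is finite. Call a block $F\subseteq S_n$
good if it satisfies \eqref{key} for $W=W_n$. Then (1) holds, and for $f_i\in
F_i,\ldots,f_j\in F_j$ we have
\[c(f_i\cdots f_j)=y(f_i\cdots f_j)=y(f_i\cdots f_{j-1})=\ldots=y(e_{n_i}).
\qedhere\]
\end{proof}

\begin{conclusion}
[Cf.\ Ros{\l}anowski and Shelah {\cite[3.8]{RS13}}]
\label{tight}
In \ref{tcontext}, assume that $\bar t\in\PCt(K,\Sigma)$ and that
$(K,\Sigma)$ has weak \ttt--bigness and weak \ttt--additivity for $\bar t$.
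\begin{enumerate}
\item[(a)] There is $\bar s\in\PCt(K,\Sigma)$ with $\bar t\le\bar s$ and
  $m^{s_0}_\dn=m^{t_0}_\dn$ such that $d_n$ is constant on $\post(\bar s\upl
  i)$ whenever $s_i\in\Sigt(\bar t\upl n)$.
\item[(b)] If $k_n=k$ for all $n$, then there are $\ell<k$ and $\bar
  r\in\PCt(K,\Sigma)$ with $\bar t\le\bar r$ such that $d_n$ has the constant
  value $\ell$ on $\post(\bar r\upl p)$ whenever $r_p\in\Sigt(\bar t\upl n)$.
\end{enumerate}
\end{conclusion}

\begin{proof}
(a)\quad Put $\cB_n(N)=\{\val[s]:s\in\Sigt(\bar t\upl n),\ \nor[s]\ge N\}$.
Then (B) holds by \ref{hyp}(3). Condition (A) holds by \ref{hyp}(4), with
$N'=\bfun(n+N)$ and, for $F$ ending at $w$, with $N''=\bfun(w-1+N)$. Starting
with $n_0=0$, use \ref{good}(1) to choose $n_{i+1}>n_i$ and $s_i\in\Sigma(\bar
t\rest[n_i,n_{i+1}))$ such that $F_i=\val[s_i]$ is good and $\nor[s_i]\ge i$.
We have $s_i\in\Sigt(\bar t\upl n)$ only for $n=n_i$, and $\post(\bar s\upl
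i)=\bigcup_{j\ge i}F_i\cdots F_j$ by \ref{product}. So \ref{good}(2) applies.
\medskip

\noindent (b)\quad In the construction above ask that $\nor[s_i]\ge
M_i+\bfun(n_i+M_i)$, where
\[M_0=0,\qquad M_{i+1}=M_i+1+\bfun(n_{i+1}-1+M_i).\]
Then for all $i<j$ there is $r_{i,j}\in\Sigma(\bar t\rest[n_i,n_j))$ with
\[\nor[r_{i,j}]\ge M_i\qquad\mbox{and}\qquad\val[r_{i,j}]\subseteq F_i\cdots
F_{j-1}.\]
Indeed, let $r_{j-1,j}=s_{j-1}$, and going downwards obtain $r_{i,j}$ by
applying \ref{hyp}(4) to $s_i$ and $r_{i+1,j}$ with $N=M_i$. Now pick
$\ell<k$ and $i_0<i_1<\ldots$ such that $d_{n_{i_p}}$ has the value $\ell$ on
$\post(\bar s\upl i_p)$ for all $p$. The creatures $r_p=r_{i_p,i_{p+1}}$ form
a tight pure candidate $\bar r\ge\bar t$, and $\post(\bar r\upl
p)\subseteq\post(\bar s\upl i_p)$.
\end{proof}

\section{Very weak bigness and limsup candidates}
The two remaining partition theorems of \cite{RS13} need only other choices
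of blocks in \ref{good}. We stay in Context \ref{tcontext}.

\begin{definition}
[See {\cite[4.1]{RS13}}]
Let $\cB^{\rm vw}_n(N)$ consist of the sets $\{g\}\val[s]\{g'\}$ such that,
for some $n\le i_1<i_2\le i_3$, $g$ is a word from $n$ to $i_1$,
$s\in\Sigma(\bar t\rest[i_1,i_2))$ has norm at least $N$, and $g'$ is a word
from $i_2$ to $i_3$. The pair has {\em very weak \ttt--bigness for $\bar
t$\/} if for all $n,N$, in every finite partition of $\post(\bar t\upl n)$
some piece includes a member of $\cB^{\rm vw}_n(N)$.
\end{definition}

\begin{conclusion}
[Ros{\l}anowski and Shelah {\cite[4.7]{RS13}}]
Let $(K,\Sigma)$ have very weak \ttt--bigness for $\bar t\in\PCt(K,\Sigma)$.
Then there are $0=n_0\le n_1<n_2\le n_3\le n_4<n_5\le\ldots$, words $g_j$
from $n_j$ to $n_{j+1}$ (for $j\not\equiv 1\bmod 3$) and creatures
$s_j\in\Sigma(\bar t\rest[n_j,n_{j+1}))$ with $\nor[s_j]\ge j$ (for $j\equiv
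1\bmod 3$) such that, letting
\[F_i=\{g_{3i}\}\val[s_{3i+1}]\{g_{3i+2}\},\]
each $d_{n_{3i}}$ is constant on $\bigcup_{j\ge i}F_i\cdots
F_j$.\footnote{In \cite[4.7]{RS13} the members $f$ of these products are
described by inclusions $g_j\subseteq f$. In accordance with
\cite[4.6]{RS13}, from which that statement is drawn, we take this to mean
that $g_j$ is the restriction of $f$ to the corresponding interval.}
\end{conclusion}

\begin{proof}
For the families $\cB^{\rm vw}_n(N)$, condition (B) is the hypothesis. If
$F\in\cB^{\rm vw}_n(N)$ and $h$ begins at the end of $F$, then
$F\{h\}\in\cB^{\rm vw}_n(N)$, and this gives (A). Choose consecutive good
blocks $F_i\in\cB^{\rm vw}_{n_{3i}}(3i+1)$ and apply \ref{good}(2).
\end{proof}

\begin{definition}
[See {\cite[5.1, 5.2, 5.10]{RS13}}]
Let $J$ be a proper ideal on $\omega$ containing the finite sets, let $J^c$
be its dual filter, and let $J^+={\mathcal P}(\omega)\setminus J$.
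\begin{enumerate}
\item An infinite tight sequence $\bar s$ from $K$ is a {\em ${\rm
  limsup}_J$--candidate\/} if $\{m^{s_n}_\dn:\nor[s_n]>M\}\in J^+$ for every
  $M$.
\item $\Sigseq(\bar t\upl n)$ is the set of sequences $\bar s=\langle
  s_0,\ldots,s_k\rangle$ such that $s_j\in\Sigma(\bar t\rest[l_j,l_{j+1}))$
  for some $n=l_0<\ldots<l_{k+1}$. For such $\bar s$ we let
\[\pos(\bar s)=\val[s_0]\cdots\val[s_k],\qquad
  \base_M(\bar s)=\{m^{s_j}_\dn:\nor[s_j]\ge M\}.\]
\item The pair has {\em $J$--bigness for $\bar t$\/} if for all $n,M$, every
  finite partition of $\post(\bar t\upl n)$ has a piece $\cF$ with
\[\bigcup\{\base_M(\bar s):\bar s\in\Sigseq(\bar t\upl n),\ \pos(\bar
  s)\subseteq\cF\}\in J^+.\]
\item $J$ is an {\em R--ideal\/} if One has no winning strategy in the
  following game. In round $i<\omega$ One plays $Z_i\in J^+$ and Two picks
  $z_i\in Z_i$; Two wins if $\{z_i:i<\omega\}\in J^+$.
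\end{enumerate}
\end{definition}

\begin{conclusion}
[Ros{\l}anowski and Shelah {\cite[5.13]{RS13}}]
\label{limsup}
Let $J$ be an R--ideal, let $\bar t$ be a ${\rm limsup}_J$--candidate, and
let $(K,\Sigma)$ have $J$--bigness for $\bar t$. Then there are a ${\rm
limsup}_J$--candidate $\bar s\ge\bar t$ with $m^{s_0}_\dn=m^{t_0}_\dn$ and
numbers $0=k(0)<k(1)<\ldots$ such that $d_n$ is constant on
$\bigcup_{j>i}\pos(s_{k(i)},\ldots,s_{k(j)-1})$ whenever
$s_{k(i)}\in\Sigt(\bar t\upl n)$.
\end{conclusion}

\begin{proof}
Order $I=\omega\times J^c$ by $\le$ in the first coordinate and by
$\supseteq$ in the second. Put
\[\cB_n(M,Y)=\{\pos(\bar s):\bar s\in\Sigseq(\bar t\upl n),\ \base_M(\bar
s)\cap Y\ne\emptyset\}.\]
A set belongs to $J^+$ exactly when it meets all $Y\in J^c$, so (B) follows
from the $J$--bigness. If $F\in\cB_n(M,Y)$ and $G$ is any block beginning at
the end of $F$, then concatenation shows that $FG\in\cB_n(M,Y)$. This gives
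(A). By \ref{good}(1), for all $n,M$,
\[Z(n,M):=\bigcup\{\base_M(\bar s):\bar s\in\Sigseq(\bar t\upl n),\ \pos(\bar
s)\mbox{ is good}\}\in J^+.\]

Let One start with $n_0=0$ and play $Z(n_i,i+1)$ in round $i$. When Two
answers $z_i$, One selects $\bar s^i\in\Sigseq(\bar t\upl n_i)$ such that
$F_i=\pos(\bar s^i)$ is good and $z_i\in\base_{i+1}(\bar s^i)$, and lets
$n_{i+1}$ be the end of $F_i$. As $J$ is an R--ideal, Two wins some play
against this strategy. In that play $\{z_i:i\ge M\}\in J^+$ for every $M$, so
$\bar s=\bar s^0\conc\bar s^1\conc\ldots$ is a ${\rm limsup}_J$--candidate,
and $\bar t\le\bar s$. Let $k(i)$ be the position in $\bar s$ at which $\bar
s^i$ starts, and apply \ref{good}(2).
\end{proof}

\end{document}
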